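\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem*{Theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{Example}{Example}
\theoremstyle{plain}

\newcommand\kk{{\mathbb F}}
\newcommand\PP{{\mathbb P}}
\newcommand\NN{{\mathbb N}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cO{{\mathcal O}}
\newcommand\cE{{\mathcal E}}
\newcommand\Proj{{\rm Proj\,}}
\newcommand\Spec{{\rm Spec\,}}
\newcommand\Sym{{\rm Sym}}
\newcommand\init{{\rm in}}
\newcommand\reg{{\rm reg\,}}
\newcommand\dfn{\bf}

\begin{document}
\pagestyle{plain}

\title{Unions of linear spaces and \\ Hartshorne's connectedness theorem \\ without nilpotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartshorne proved that two subschemes of projective space with the same Hilbert polynomial are joined by a chain of flat families. His chains pass through nonreduced schemes, even when both ends are smooth.

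We show that the nilpotents can be avoided at the cost of a Veronese embedding. Any two polarized varieties with the same Hilbert polynomial, re-embedded by a suitable power of the polarization, are joined by flat families all of whose fibers are reduced and equidimensional. This holds in every dimension and characteristic. In dimension at least two, every numerical polynomial with positive leading coefficient occurs after rescaling. For schemes connected in codimension one, this settles the Veronese-stable form of Alexeev and Knutson's problem on the connected components of the moduli of branchvarieties.

The main tool is an explicit Gr\"obner degeneration of an arbitrary variety, re-embedded in any degree at least its regularity minus one, to a reduced union of linear spaces. It comes with a basis of standard monomials.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

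\subsection{Reduced limits and unions of linear spaces}

Let $\kk$ be an algebraically closed field of any characteristic. In this paper a {\dfn variety} is a reduced projective $\kk$-scheme of pure dimension $n\geq 1$ that is {\dfn connected in codimension one}. This means that any two components are linked by a chain of components in which neighbors meet in dimension $n-1$. Integral projective schemes of positive dimension qualify, however singular. An {\dfn arrangement} is a variety in $\PP^N$ whose components are linear spaces. We write $\reg X$ for the Castelnuovo--Mumford regularity of the ideal sheaf of $X\subseteq \PP^N$.

There is a classical way to try to degenerate a variety to an arrangement.

\begin{Example}\label{ex:cone}
Let $R$ be the homogeneous coordinate ring of $X$, and $J$ the ideal generated by $n$ general linear forms. If $R$ is Cohen--Macaulay then $\mathrm{gr}_J R$ is a polynomial ring over $R/J$, and $R/J$ is reduced. So $X$ degenerates to a cone over $\deg X$ points, which is an arrangement (compare \cite{Pi}).

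Now let $X$ be a projectively normal abelian surface. Then $R$ has depth $2$, so $R/J$ has depth $0$, and the limit acquires an embedded component. The culprit is $H^1(\cO_X)$, which no Veronese embedding will remove. Knutson's balanced normal cone \cite{Kn} gives a reduced limit instead, but its coordinate ring needs new generators in degree $2$.
\end{Example}

Our first theorem obtains a reduced limit with no new generators, and with no assumption on depth or singularities.

\begin{Theorem}\label{thm:degen}
Let $X$ be an embedded variety of dimension $n$ and degree $d$, and let $m\geq \max(1,\reg X-1)$. Re-embed $X$ by the complete linear system of $\cO_X(m)$, with ideal $I$. Then for suitable coordinates and weights, the initial ideal $\init(I)$ is radical, is generated by quadrics, and defines an arrangement of $dm^n$ planes of dimension $n$.

The standard monomials of section \ref{sec:AW} form a basis of $\bigoplus_{a\geq 0} H^0(X,\cO_X(am))$.
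\end{Theorem}

The model for such statements is Hodge's degeneration of the Grassmannian \cite{Ho,DEP}. Knutson \cite{Kn} introduced balanced normal cones with the aim of finding standard bases for general homogeneous coordinate rings. Chiriv\`\i, Fang and Littelmann \cite{CFL} have since degenerated every irreducible projective variety that is smooth in codimension one to a reduced union of toric varieties. In their theorem the toric varieties need not be normal, and the limit ring need not be generated in degree $1$. Kaveh, Manon and Murata \cite{KMM} obtain an irreducible limit with a torus action of complexity one. Quadratic initial ideals of Veronese subrings were found in \cite{ERT}, but those are usually not radical.

Degenerations to unions of lines and planes go back to Zeuthen, Severi and Zappa; see \cite{CCFM}. In a fixed embedding, and with only nodes allowed, they need not exist \cite{Ha97}. Our limits have worse singularities than that. They also differ from Stanley--Reisner schemes in one respect: one of the $n+1$ points spanning each plane need not be a coordinate point. Some such departure is to be expected \cite{CDV}.

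\subsection{Connectedness}

Hartshorne \cite{Ha66} proved that the Hilbert polynomial is the only deformation invariant of a subscheme of $\PP^N$. His argument works by degenerating to monomial ideals, so it says nothing about families of reduced schemes.

Alexeev and Knutson \cite{AK} built a proper moduli space of {\dfn branchvarieties}, reduced schemes with a finite map to $\PP^N$. They found that reduced families have further invariants, which count the connected components of general linear sections, and they left open the problem of determining the connected components of their space. For a variety in our sense, these invariants are determined by the Hilbert polynomial. Bozlee \cite{Bo1,Bo2} proved connectedness for the stack of reduced connected curves of given genus. We know of no general positive result in higher dimension.

Our main theorem is that after a Veronese embedding, there are no other invariants.

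\begin{Theorem}\label{thm:connected}
Let $X,X'$ be varieties with ample line bundles $L,L'$ having the same Hilbert polynomial $P$. For every large $a$, and every $m$ large enough in terms of $a$, the following holds. Put $N=P(am)-1$, and embed $X$ and $X'$ in $\PP^N$ by the complete linear systems of $L^{am}$ and $L'^{am}$.

Then $X$ and $X'$ are joined by a finite chain of flat families of subschemes of $\PP^N$, over irreducible curves, in which every fiber is reduced, equidimensional and connected in codimension one. Indeed each fiber is projectively equivalent to $X$, or to $X'$, or is an arrangement.
\end{Theorem}

In section \ref{ssec:mixed} we show that $X$ and $X'$ may even have different characteristics, if one works over $\ZZ$.

\begin{Example}\label{ex:beauville}
Over $\mathbb C$, let $X$ be a product of two curves of genus $2$, and $X'$ a Beauville surface, both canonically polarized. Each has Hilbert polynomial $4t(t-1)+1$, so theorem \ref{thm:connected} joins them through reduced surfaces. Yet $h^1(\cO_X)=4$ and $h^1(\cO_{X'})=0$. These numbers are constant in flat projective families with Du Bois fibers, for instance log canonical ones \cite{KK}. So ``reduced'' cannot be improved to ``Du Bois''.
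\end{Example}

To finish the classification we say which polynomials occur.

\begin{Theorem}\label{thm:exists}
Let $P$ be an integer-valued polynomial of degree $n\geq 2$ with positive leading coefficient. For every large $a$, and every $m$ large enough in terms of $a$, there is an arrangement with Hilbert polynomial $P(amt)$.
\end{Theorem}

We make no claim about connectedness in a fixed embedding, or about reduced schemes that are disconnected in codimension one.

\subsection{Forgetting the multiplication}

Project $X$ finitely to $\PP^n$ by a map $\pi$. To deform $X$ is then to deform the sheaf of algebras $\pi_*\cO_X$, and we have no control over the possible multiplications on a given sheaf.

The point of theorem \ref{thm:degen} is that its limit hardly remembers the multiplication. It depends only on the sheaf $\pi_*\cO_X/\cO$, together with the splitting of finitely many fibers of $\pi$ into points. Such a splitting is just a framing of the sheaf at a point, and framings are parametrized by a connected group. Better still, any subsheaf of $\cO(-1)^r$ gives an arrangement in this way, whether or not it comes from an algebra. So we may move the sheaf around in a Quot scheme, which is connected by a theorem of Pardue \cite{Pa}, and the arrangements will stay reduced.

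In section \ref{sec:AW} we attach an arrangement $A(W)$ to a piece of linear algebra $W$, and give a basis for its coordinate ring. In section \ref{sec:limits} we prove theorem \ref{thm:degen}. In section \ref{sec:sheaves} we build connected families of arrangements out of sheaves, and prove theorem \ref{thm:exists}. Section \ref{sec:proof} contains the proof of theorem \ref{thm:connected}.

\section{Properties of $A(W)$}\label{sec:AW}

\subsection{The arrangement}

Fix integers $n,m,d\geq 1$. Order $\NN^m$ coordinatewise, write $|\mu|=\sum_i\mu_i$, and let $e_1,\ldots,e_m$ be the unit vectors. Put
$$ \Lambda=\{\lambda\in\NN^m: |\lambda|<n\},\qquad \Gamma=\{\nu\in\NN^m:|\nu|=n\},\qquad Z=\Gamma\times\{1,\ldots,d\}. $$
For $|\mu|\leq n$, let $\Gamma_\mu=\{\nu\in\Gamma:\nu\geq\mu\}$ and $Z_\mu=\Gamma_\mu\times\{1,\ldots,d\}$. In particular $Z_0=Z$, and $Z$ is the disjoint union of the $d$-element sets $Z_\nu$, $\nu\in\Gamma$. Let $\epsilon_\nu\in\kk^Z$ be the indicator function of $Z_\nu$.

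Given a subspace $W\subseteq \kk^Z$, write $W_\mu$ for its image in $\kk^{Z_\mu}$. Call $W$ {\dfn full} if
$$ \epsilon_\nu\in W\quad\hbox{and}\quad W_\nu=\kk^{Z_\nu}\qquad\hbox{for all }\nu\in\Gamma. $$
Then evaluation at the elements $z\in Z$ gives distinct points of $\Proj\Sym\, W$.

Let $V=\kk^\Lambda\oplus W$, and call the basis vectors of the first summand $y_\lambda$. These and the elements of $W$ are linear forms on $\Proj \Sym\, V$. A {\dfn flag} is a chain $0=\mu^0<\mu^1<\cdots<\mu^n=\nu$ with $|\mu^j|=j$, together with an element $z\in Z_\nu$. Its {\dfn plane} is the $n$-plane with homogeneous coordinates $[\beta_0:\cdots:\beta_n]$ given by
$$ y_{\mu^j}=\beta_j\ \ (j<n),\qquad y_\lambda=0\ \ \hbox{for the other }\lambda,\qquad w=\beta_n\, w(z)\ \ (w\in W). $$
For $W$ full, define $A(W)$ to be the reduced union of the planes of all flags.

\subsection{Standard monomials}

For each $\mu\in\Lambda\cup\Gamma$, choose elements of $W$ that map to a basis of $W_\mu$. For $\nu\in\Gamma$ call them $w_{\nu,1},\ldots,w_{\nu,d}$. For $\mu\in\Lambda$, the {\dfn $\mu$-tails} are the following elements of $\Sym\, W$:
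\begin{itemize}
\item in degree $0$, the element $1$;
\item in degree $1$, the elements chosen for $\mu$;
\item in degree $a\geq 2$, the products $\epsilon_\nu^{a-1}w_{\nu,i}$ with $\nu\in\Gamma_\mu$ and $1\leq i\leq d$.
\end{itemize}
As functions on $Z_\mu$, the $\mu$-tails of degree $a$ form a basis of the image of $\Sym^a W$. For $a\geq2$ that image is all of $\kk^{Z_\mu}$.

Define the {\dfn $\mu$-standard monomials} recursively. They are the $\mu$-tails, and the products of $y_\lambda$ with a $\lambda$-standard monomial, where $\lambda\in\Lambda$ and $\lambda\geq\mu$. {\dfn Standard} means $0$-standard. So a standard monomial is a product $y_{\lambda^1}\cdots y_{\lambda^j}\,g$, where $\lambda^1\leq\cdots\leq\lambda^j$ and $g$ is a $\lambda^j$-tail (a $0$-tail if $j=0$).

The number $b_\mu(a)$ of $\mu$-standard monomials of degree $a$ satisfies $b_\mu(0)=1$ and
\begin{equation}\label{eq:count}
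b_\mu(a)=\sum_{\lambda\in\Lambda,\ \lambda\geq\mu} b_\lambda(a-1)\ +\
\begin{cases}\dim W_\mu & a=1\\ d\,|\Gamma_\mu| & a\geq 2.\end{cases}
\end{equation}

\begin{Proposition}\label{prop:AW}
Let $W$ be full.
\begin{itemize}
\item $A(W)$ is an arrangement with $dm^n$ components.
\item The standard monomials form a basis of its homogeneous coordinate ring.
\item Its ideal is generated by quadrics.
\end{itemize}
\end{Proposition}

\begin{proof}
Chains correspond to words $i_1\cdots i_n$ in $\{1,\ldots,m\}$, via $\mu^j=\mu^{j-1}+e_{i_j}$. So there are $dm^n$ flags, and their planes are distinct. Transposing two adjacent distinct letters changes only one $\mu^j$, with $j<n$. Changing the last letter, or $z$, leaves $\mu^0,\ldots,\mu^{n-1}$ alone. After either move the old and new planes share an $(n-1)$-plane, and these moves connect all the flags. This gives the first claim.

The scheme $A(W)$ is invariant under rescaling each $y_\lambda$ separately. So its ideal is spanned by products $y^\alpha g$, with $y^\alpha$ a monomial in the $y_\lambda$ and $g\in\Sym\, W$ homogeneous. If the support of $\alpha$ is not a chain, the product vanishes on $A(W)$. If it is a chain with top element $\lambda$ (put $\lambda=0$ if it is empty), the product vanishes on $A(W)$ exactly when $g$ vanishes on $Z_\lambda$. This gives the second claim.

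For the third, consider these quadrics in the ideal:
\begin{itemize}
\item $y_\lambda y_{\lambda'}$ for $\lambda,\lambda'$ incomparable;
\item $y_\lambda w$ for $w\in W$ vanishing on $Z_\lambda$;
\item the elements of $\Sym^2W$ vanishing on $Z$.
\end{itemize}
The last kind rewrite any element of $\Sym^2W$ in terms of the $\epsilon_\nu w_{\nu,i}$, and include $\epsilon_\nu\epsilon_{\nu'}$ for $\nu\neq\nu'$. By induction they rewrite $\Sym^aW$, $a\geq 2$, in terms of the $\epsilon_\nu^{a-1}w_{\nu,i}$. The second kind include $y_\lambda\epsilon_\nu$ for $\nu\notin\Gamma_\lambda$. Hence the standard monomials span $\Sym\, V$ modulo these quadrics. By the second claim, the quadrics generate the ideal.
\end{proof}

\begin{Example}
If $n=1$, then $\Lambda=\{0\}$ and $A(W)$ is a cone over $md$ points.

If $d=1$, then $W=\kk^\Gamma$, and $A(W)$ is the Stanley--Reisner scheme of the order complex of $\Lambda\cup\Gamma$. For $n=m=2$ this is the cone, with vertex $(0,0)$, over the chain of four lines whose vertices are $(2,0)$, $(1,0)$, $(1,1)$, $(0,1)$, $(0,2)$. It will be our limit of the Veronese surface.
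\end{Example}

\section{Arrangements as flat limits}\label{sec:limits}

\subsection{Arrays of linear forms}

An {\dfn array} is a matrix $\ell=(\ell_{i,j})$, $1\leq i\leq m$, $0\leq j\leq n$, of linear forms on $\PP^n$, any $n+1$ of which are linearly independent. For $|\mu|\leq n$ put
$$ \Pi_\mu=\{\ell_{i,j}=0\ \hbox{ for all $i$ and all } j<\mu_i\},\qquad f_\mu=\prod_{i=1}^m\ell_{i,\mu_i}. $$
The use of such products is borrowed from Hartshorne's distractions \cite{Ha66}. The linear space $\Pi_\mu$ has codimension $|\mu|$, and $f_\mu$ has degree $m$. We will use three facts, all immediate:
\begin{itemize}
\item $f_\lambda$ vanishes on $\Pi_\mu$ unless $\mu\leq\lambda$.
\item For $\lambda\in\Lambda$, the $m$ factors of $f_\lambda$ cut out the $m$ distinct hyperplanes $\Pi_{\lambda+e_i}$ of $\Pi_\lambda$.
\item For $\nu\in\Gamma$, the form $f_\nu$ is nonzero at the point $\Pi_\nu$.
\end{itemize}

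Let $X$ be an embedded variety of dimension $n$ and degree $d$, and $\pi:X\to\PP^n$ a finite linear projection. Put $X_\mu=\pi^{-1}(\Pi_\mu)$. Call the array {\dfn good} for $\pi$ if for each $j\leq n$, any $j$ of its entries cut out on $X$ a reduced scheme of pure dimension $n-j$, which is connected if $j<n$.

\begin{Lemma}\label{lem:good}
For a general projection $\pi$, a general array is good.
\end{Lemma}

\begin{proof}
By Bertini's theorems \cite[th\'eor\`eme 6.3]{Jo}, a general hyperplane section of a variety of dimension at least $2$ is again a variety, and a general hyperplane section of a reduced curve is reduced. So $j$ general linear forms on the ambient space of $X$ have the required property. The pairs $(\pi,\ell)$ form an irreducible space. The map sending a pair to the pullbacks of $j$ specified entries is dominant, and there are only finitely many ways to specify them.
\end{proof}

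For the rest of this section fix a good array, assume $m\geq \reg X-1$, and put $L=\cO_X(m)$. Regularity does not increase on cutting with a hyperplane whose equation is a nonzerodivisor \cite[lecture 14]{Mu}. So the ideal sheaf of each $X_\mu$ has no $H^1$ in degrees $\geq m$, and
\begin{equation}\label{eq:onto}
\Sym^a H^0(X,L)\to H^0(X_\mu,L^a)\quad\hbox{is onto for all $a\geq 1$ and $|\mu|\leq n$.}
\end{equation}
For $\mu\in\Lambda$ this holds at $a=0$ too, since $X_\mu$ is reduced and connected.

For $\nu\in\Gamma$, the scheme $X_\nu$ consists of $d$ reduced points. Number them, so as to identify $X_\nu$ with $Z_\nu$. Define
$$ \mathrm{ev}:H^0(X,L)\to\kk^Z,\qquad \mathrm{ev}(s)(z)=(s/f_\nu)(z)\quad\hbox{for } z\in Z_\nu, $$
and let $W$ be its image. Since $\mathrm{ev}(f_\nu)=\epsilon_\nu$, (\ref{eq:onto}) shows that $W$ is full.

\subsection{Spanning}

The next lemma is the usual division along a stratification, as in \cite{Ho,CFL}.

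\begin{Lemma}\label{lem:peel}
Let $\mu\in\Lambda$ and $a\geq 1$. For each $\lambda\in\Lambda$, let $S_\lambda\subseteq H^0(X,L^{a-1})$ be a subspace mapping onto $H^0(X_\lambda,L^{a-1})$. If $s\in H^0(X,L^a)$ vanishes on $Z_\mu$, then $s$ agrees on $X_\mu$ with an element of $\sum_{\lambda\in\Lambda,\ \lambda\geq\mu}f_\lambda S_\lambda$.
\end{Lemma}

\begin{proof}
Let $|\mu|\leq j<n$, and suppose that $s$ vanishes on every $X_\kappa$ with $\kappa\geq\mu$ and $|\kappa|=j+1$. This is the hypothesis when $j=n-1$.

Take $\lambda\geq\mu$ with $|\lambda|=j$. The section $s|_{X_\lambda}$ vanishes on each divisor $X_{\lambda+e_i}$. Since the array is good, each factor of $f_\lambda$ is a nonzerodivisor on $X_\lambda$, and also on the divisors cut out by the other factors. So we can divide by the factors one at a time. This gives $s=f_\lambda s_\lambda$ on $X_\lambda$, and we may take $s_\lambda\in S_\lambda$.

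Now $f_\lambda$ vanishes on $X_{\lambda'}$ whenever $\lambda'\neq\lambda$ and $|\lambda'|=j$. Hence $s-\sum_\lambda f_\lambda s_\lambda$ vanishes on every $X_\lambda$ with $\lambda\geq\mu$ and $|\lambda|=j$. Replace $s$ by this difference, and continue down to $j=|\mu|$.
\end{proof}

The $f_\lambda$ with $\lambda\in\Lambda$ lie in the kernel of $\mathrm{ev}$. By lemma \ref{lem:peel} with $a=1$ and $\mu=0$, they span it. They are also linearly independent: given a relation, restrict it to $X_\lambda$ for a maximal $\lambda$ that occurs. So after choosing a splitting of $\mathrm{ev}$ we can identify
$$ H^0(X,L)=\kk^\Lambda\oplus W=V,\qquad f_\lambda=y_\lambda. $$
Now $X$ and $A(W)$ lie in the same projective space $\Proj\Sym\, V$.

\begin{Proposition}\label{prop:span}
For $\mu\in\Lambda$, the $\mu$-standard monomials of degree $a$ span $H^0(X_\mu,L^a)$.
\end{Proposition}

\begin{proof}
We use induction on $a$, the case $a=0$ being connectedness. By (\ref{eq:onto}), any section comes from an element of $\Sym^aV$. The $y_\lambda$ vanish on $Z$, so after subtracting a combination of $\mu$-tails we may assume that it vanishes on $Z_\mu$. Apply lemma \ref{lem:peel}, with $S_\lambda$ the span of the $\lambda$-standard monomials of degree $a-1$.
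\end{proof}

\subsection{The limit}

Put $c_j=3^{n-1-j}$ for $0\leq j<n$. Give $y_\lambda$ the weight $c_{|\lambda|}$, and give $W$ the weight $0$. For a form $G\in\Sym\, V$, let $\init(G)$ be its part of lowest weight. Let $I$ be the ideal of $X$. Then $\init(I)$ has the same Hilbert function as $I$. It defines the special fiber of a flat family over $\mathbb A^1$ whose other fibers are projectively equivalent to $X$.

\begin{Proposition}\label{prop:contain}
The ideal $\init(I)$ vanishes on $A(W)$.
\end{Proposition}

\begin{proof}
Fix a flag $(\mu^0<\cdots<\mu^n=\nu,\ z)$. We will reach a general point of its plane along an arc through $z\in X$.

Let $u_j$ be the entry of the array that cuts out $\Pi_{\mu^j}$ inside $\Pi_{\mu^{j-1}}$, divided by some linear form not vanishing at $z$. Since $X_\nu$ is reduced and $X$ has dimension $n$ at $z$, the functions $u_1,\ldots,u_n$ are a regular system of parameters there. No other entry of the array vanishes at $z$. The factors of $f_{\mu^{j-1}}$ include the entry giving $u_j$, and none of the entries giving $u_1,\ldots,u_{j-1}$. So
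$$ f_{\mu^{j-1}}/f_\nu=(\hbox{unit})\cdot u_j\prod_{k\in J_j}u_k\qquad\hbox{for some } J_j\subseteq\{j+1,\ldots,n\}. $$

Define $a_n,a_{n-1},\ldots,a_1$ in turn by $a_j=c_{j-1}-\sum_{k\in J_j}a_k$. We have $c_j+\cdots+c_{n-1}<c_{j-1}/2$, so descending induction gives $c_{j-1}/2<a_j\leq c_{j-1}$. In particular every $a_j$ is positive, and $a_j>c_j$ for $j<n$.

Consider the formal arc $u_j=\gamma_jt^{a_j}$, where $\gamma_j\in\kk^\times$. Along it we have the following.
\begin{itemize}
\item $w/f_\nu=w(z)+O(t)$ for $w\in W$.
\item $f_{\mu^j}/f_\nu=\beta_jt^{c_j}+O(t^{c_j+1})$ for $j<n$. The dependence of the $\beta$s on the $\gamma$s is triangular, so every $(\beta_0,\ldots,\beta_{n-1})\in(\kk^\times)^n$ occurs.
\item $f_\lambda/f_\nu=O(t^{c_j+1})$ if $\lambda\in\Lambda$, $|\lambda|=j$ and $\lambda\neq\mu^j$.
\end{itemize}
To see the last of these, pick $i$ with $\lambda_i<\mu^j_i$. The factor $\ell_{i,\lambda_i}$ of $f_\lambda$ is one of the equations of $\Pi_{\mu^j}$. So it gives some $u_k$ with $k\leq j$, and $a_k>c_k\geq c_j$.

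Let $G\in I$ be a form, and substitute the arc into it. The result is zero. Its coefficient of $t^{c}$, where $c$ is the weight of $\init(G)$, is the value of $\init(G)$ at the point $[\beta_0:\cdots:\beta_{n-1}:1]$ of the plane of our flag. Such points are dense in the plane.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:degen}]
By propositions \ref{prop:span}, \ref{prop:AW} and \ref{prop:contain}, in that order,
\begin{align*}
\dim(\Sym\, V/I)_a\ &\leq\ b_0(a)\ =\ \dim(\Sym\, V/I_{A(W)})_a\\
&\leq\ \dim(\Sym\, V/\init(I))_a\ =\ \dim(\Sym\, V/I)_a.
\end{align*}
So equality holds throughout. Hence $\init(I)=I_{A(W)}$, and the standard monomials are a basis of $\Sym\, V/I$. By (\ref{eq:onto}) this ring is $\bigoplus_a H^0(X,L^a)$. The remaining statements are in proposition \ref{prop:AW}.
\end{proof}

Since the associated graded ring is reduced, the weight filtration equals its Samuel homogenization. In the language of \cite{Kn}, this degeneration is already balanced.

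\begin{Example}
Let $X$ be a surface with sectional genus $g$. The array gives $m$ curves $X_{e_i}$, each containing $md$ of the $d\binom{m+1}{2}$ points of $Z$. Each curve degenerates to a cone over its points, and $A(W)$ is the cone over the union of these $m$ cones. By Riemann--Roch the points satisfy
$$ |Z|-\dim W=mg+1-\chi(\cO_X) $$
independent linear relations. The geometry of $X$, which produced nilpotents in example \ref{ex:cone}, is now recorded in linear dependencies among reduced points.
\end{Example}

\section{Arrangements from sheaves}\label{sec:sheaves}

\subsection{Framed sheaves}

Fix $r$, and a polynomial $P$ with leading term $d\,t^n/n!$, where $d\geq 1$. Let $Q$ be the Quot scheme, with its reduced structure, of subsheaves
$$ F\subseteq\cO_{\PP^n}(-1)^r\qquad\hbox{with}\qquad \chi(F(t))=P(t)-\binom{t+n}{n}. $$
These sheaves have rank $d-1$. Since $Q$ is of finite type, they are all $m$-regular for $m$ large. Fix such an $m\geq 1$.

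Write $G=\cO(-1)^r/F$ and $F_\mu=F|_{\Pi_\mu}$. Call an array {\dfn transverse} to $F$ if, for all $\lambda\in\Lambda$ and all $i$, the form $\ell_{i,\lambda_i}$ is a nonzerodivisor on $G|_{\Pi_\lambda}$. In that case, induction on $|\mu|$ shows that $F_\mu$ is a subsheaf of $\cO_{\Pi_\mu}(-1)^r$, and that the sequences
$$ 0\to F_\lambda(-1)\to F_\lambda\to F_{\lambda+e_i}\to 0 $$
are exact. Let $\Delta$ be the difference operator $\Delta p(t)=p(t)-p(t-1)$. The sequences imply that
\begin{itemize}
\item each $F_\mu$ is $m$-regular;
\item $H^0(F(m))\to H^0(F_\mu(m))$ is onto;
\item $h^0(F_\mu(m))=\Delta^jP(m)-\binom{m+n-j}{n-j}$, where $j=|\mu|$.
\end{itemize}
In particular $F_\nu(m)$ is a vector space of dimension $d-1$ for $\nu\in\Gamma$.

A {\dfn framing} $\phi$ is a choice of isomorphisms $F_\nu(m)\cong\kk^{Z_\nu}/\kk\epsilon_\nu$, one for each $\nu\in\Gamma$. It gives a map
$$ H^0(F(m))\to\bigoplus_{\nu\in\Gamma}\kk^{Z_\nu}/\kk\epsilon_\nu. $$
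Define $W(F,\ell,\phi)\subseteq\kk^Z$ to be the preimage of the image of this map.

\begin{Proposition}\label{prop:hilb}
The space $W=W(F,\ell,\phi)$ is full. The homogeneous coordinate ring of $A(W)$ has dimension $P(am)$ in every degree $a\geq 1$.
\end{Proposition}

\begin{proof}
By definition $W$ contains each $\epsilon_\nu$. It maps onto $\kk^{Z_\nu}$ because $H^0(F(m))$ maps onto $F_\nu(m)$.

Next, a form of degree $m-1$ on $\Pi_\mu$ that vanishes at all the points $\Pi_\nu$, $\nu\in\Gamma_\mu$, is zero. Indeed, by descending induction on $|\mu|$ it vanishes on the $m$ distinct hyperplanes $\Pi_{\mu+e_i}$. Since $F_\mu(m)\subseteq\cO_{\Pi_\mu}(m-1)^r$, it follows that $H^0(F_\mu(m))$ injects into $\bigoplus_{\nu\in\Gamma_\mu}F_\nu(m)$. Therefore
\begin{equation}\label{eq:dimW}
\dim W_\mu=|\Gamma_\mu|+h^0(F_\mu(m)).
\end{equation}

We now show that $b_\mu(a)=\Delta^{|\mu|}P(am)$ for $\mu\in\Lambda$ and $a\geq 1$. By proposition \ref{prop:AW}, the case $\mu=0$ is what we want.

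On polynomials, the shift $p(t)\mapsto p(t+m)$ is the operator $(1-\Delta)^{-m}=\sum_s\binom{m+s-1}{s}\Delta^s$. Also $\binom{m+s-1}{s}$ counts the $\lambda\geq\mu$ with $|\lambda|=|\mu|+s$. So for any polynomial $p$ of degree $n$,
\begin{equation}\label{eq:newton}
\Delta^{|\mu|}p(t+m)=\sum_{\lambda\in\Lambda,\ \lambda\geq\mu}\Delta^{|\lambda|}p(t)\ +\ |\Gamma_\mu|\,\Delta^np.
\end{equation}
Put $j=|\mu|$. Taking $p=\binom{t+n}{n}$ and $t=0$ gives
$$ \binom{m+n-j}{n-j}=\#\{\lambda\in\Lambda:\lambda\geq\mu\}+|\Gamma_\mu|. $$
Combined with (\ref{eq:count}) and (\ref{eq:dimW}), this says $b_\mu(1)=\Delta^jP(m)$. Taking $p=P$ and $t=(a-1)m$ turns (\ref{eq:newton}) into the recursion (\ref{eq:count}) for $a\geq 2$.
\end{proof}

\subsection{A connected family}

We will use the following result.

\begin{Theorem*}[Pardue {\cite[theorem 34]{Pa}}]
Let $S$ be a standard graded polynomial ring over an infinite field. Any two graded submodules of a finitely generated graded free $S$-module that have the same Hilbert function are joined by a finite chain of flat families, over $\mathbb A^1$, of such submodules.
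\end{Theorem*}

It follows that $Q$ is connected. Given two of its points $F$ and $F'$, apply the theorem to $\bigoplus_{t\geq t_0}H^0(F(t))$ and $\bigoplus_{t\geq t_0}H^0(F'(t))$ with $t_0$ large, and sheafify.

\begin{Proposition}\label{prop:family}
Let $N=P(m)-1$. There is a connected scheme $T$ of finite type, and a flat family of subschemes of $\PP^N$ over $T$, whose fibers are exactly the arrangements $A(W(F,\ell,\phi))$, in all choices of coordinates. Here $F$ runs over $Q$, $\ell$ over the arrays transverse to $F$, and $\phi$ over the framings.
\end{Proposition}

\begin{proof}
Let $T_0\subseteq Q\times\{\hbox{arrays}\}$ be the set of transverse pairs. For a family of sheaves flat over a base, the condition that a linear form be a nonzerodivisor on the fiber is open, and where it holds the quotient is again flat \cite[11.3.7]{EGA}. Applying this along each chain in $\Lambda\cup\Gamma$, we find that $T_0$ is open, and that every $G|_{\Pi_\mu}$ is flat over it. In particular the $F_\nu(m)$ form vector bundles over $T_0$. So do the spaces $H^0(F(m))$, by $m$-regularity.

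For fixed $F$, the conditions along any one chain can be met by choosing the entries involved in order, avoiding associated points. The space of arrays is irreducible, so the transverse arrays form a nonempty open subset of it. Thus $T_0\to Q$ is open and onto, with irreducible fibers. Since $Q$ is connected, so is $T_0$.

Let $T_1\to T_0$ be the bundle of framings, a torsor for $(GL_{d-1})^\Gamma$. Over $T_1$ the spaces $W(F,\ell,\phi)$ have constant dimension by (\ref{eq:dimW}), and form a subbundle of the trivial bundle $\kk^Z$. By proposition \ref{prop:hilb}, $V=\kk^\Lambda\oplus W$ has rank $N+1$. Let $T\to T_1$ be the frame bundle of $V$. Then $T$ is connected and reduced.

Restricting forms to the planes of all the flags gives a map of graded $\cO_T$-algebras
$$ \Sym\, V\to\prod_{\rm flags}\cO_T[\beta_0,\ldots,\beta_n]. $$
At each point of $T$, its image is the homogeneous coordinate ring of the corresponding $A(W)$. So in degree $a\geq 1$ it is a map of vector bundles of constant rank $P(am)$. As $T$ is reduced, the image is a subbundle, and its formation commutes with base change. The $\Proj$ of the image is the required family.
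\end{proof}

\subsection{Which polynomials occur}

\begin{proof}[Proof of theorem \ref{thm:exists}]
By proposition \ref{prop:hilb}, it is enough to find, for large $a$, a subsheaf of some $\cO(-1)^r$ with Hilbert polynomial $P(at)-\binom{t+n}{n}$.

The Hilbert polynomials of $\cO(-1),\ldots,\cO(-n-1)$ are a $\ZZ$-basis for the integer-valued polynomials of degree at most $n$. So we can write
$$ P(at)-\binom{t+n}{n}=\sum_{i=1}^{n+1}h_i\binom{t+n-i}{n},\qquad h_i\in\ZZ. $$
Setting $t=0$ shows that $h_{n+1}=(-1)^n(P(0)-1)$ does not depend on $a$. Worpitzky's identity expresses $t^n$ as a combination of the first $n$ of these binomials, with positive coefficients. Hence $h_1,\ldots,h_n\to\infty$ as $a\to\infty$, as is familiar from \cite{BW}.

If $h_{n+1}\geq 0$, take $F=\bigoplus_i\cO(-i)^{h_i}$. Otherwise put $b=-h_{n+1}$, and let $\mathcal I$ be the ideal sheaf of a linear space of codimension $2$. The sheaf $\mathcal I(1-n)$ is the cokernel of an injection $\cO(-n-1)\to\cO(-n)^2$, so we can take
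$$ F=\bigoplus_{i<n}\cO(-i)^{h_i}\ \oplus\ \cO(-n)^{h_n-2b}\ \oplus\ \mathcal I(1-n)^b. $$
Since $n\geq 2$, every summand embeds in $\cO(-1)$.
\end{proof}

\section{Proof of theorem \ref{thm:connected}}\label{sec:proof}

\subsection{The sheaf of a projection}

It remains to show that the limits of section \ref{sec:limits} belong to the family of section \ref{sec:sheaves}. For this we need a variant, for singular schemes, of Lazarsfeld's positivity theorem for branched covers of projective space \cite{La}.

Write $\omega_X$ for the dualizing sheaf of $X$. We do not assume that $X$ is Cohen--Macaulay. The only property we need is that $\pi_*\omega_X={\mathcal Hom}(\pi_*\cO_X,\cO(-n-1))$ for any finite $\pi:X\to\PP^n$.

\begin{Lemma}\label{lem:embed}
Let $X$ be an embedded variety of dimension $n$, with
$$ H^i(X,\omega_X(j))=0\qquad\hbox{for all } i,j\geq 1. $$
For a general linear projection $\pi:X\to\PP^n$, the sheaf $F=\pi_*\cO_X/\cO$ embeds in $\cO(-1)^r$, where $r=h^0(\omega_X(n))$.
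\end{Lemma}

\begin{proof}
Put $E=\pi_*\cO_X$, which is torsion-free because $X$ is reduced and equidimensional. A local section of $E$ that is a rational function on $\PP^n$ is integral over $\cO$, hence lies in $\cO$. So $F$ is torsion-free too. Both sheaves are therefore locally free near a general line $C\subseteq\PP^n$.

By lemma \ref{lem:good}, $\pi^{-1}(C)$ is reduced and connected, so $H^0(E|_C)=\kk$. As $H^1(\cO_C)=0$, we get $H^0(F|_C)=0$. Thus $F|_C$ is a sum of line bundles of negative degree. The maps $F|_C\to\cO_C(-1)$ are then jointly injective on every fiber.

We claim that all these maps extend to $\PP^n$. Let $\cE={\mathcal Hom}(E,\cO(-1))=\pi_*\omega_X(n)$. It is locally free near $C$, so the Koszul complex on the $n-1$ equations of $C$ resolves $\cE|_C$ by sums of copies of $\cE(-i)$, $0\leq i\leq n-1$. For $1\leq i\leq n-1$ we have
$$ H^i(\cE(-i))=H^i(X,\omega_X(n-i))=0. $$
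Hence $H^0(\cE)\to H^0(\cE|_C)$ is onto. That is, every map $E|_C\to\cO_C(-1)$ extends to a map $E\to\cO(-1)$. Any such extension kills $\cO$, and so factors through $F$.

A basis of $H^0(\cE)$ now gives a map $F\to\cO(-1)^r$ that is injective on the fibers along $C$. It is therefore generically injective, and so injective, as $F$ is torsion-free.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:connected}]
Take $a$ so large that $L^a$ and $L'^a$ are very ample, and that both embeddings satisfy the hypothesis of lemma \ref{lem:embed}. Serre's vanishing theorem allows this. Rename $L^a$, $L'^a$ and $P(at)$ as $\cO_X(1)$, $\cO_{X'}(1)$ and $P(t)$.

Let $r$ be the larger of $h^0(\omega_X(n))$ and $h^0(\omega_{X'}(n))$, and form the Quot scheme $Q$ of section \ref{sec:sheaves}. Let $m\geq 1$ be any integer such that $m\geq\reg X-1$, $m\geq\reg X'-1$, and all the sheaves in $Q$ are $m$-regular.

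Choose a general projection $\pi:X\to\PP^n$. By lemma \ref{lem:embed}, we can regard $F=\pi_*\cO_X/\cO$ as a point of $Q$. Choose a general array $\ell$. It is good for $\pi$ by lemma \ref{lem:good}, and transverse to $F$ by the proof of proposition \ref{prop:family}. Section \ref{sec:limits} now gives a full subspace $W\subseteq\kk^Z$, and a flat degeneration of $X$, embedded by $\cO_X(m)$, to $A(W)$.

For $\nu\in\Gamma$, division by $f_\nu$ identifies the fiber of $\pi_*\cO_X(m)$ at $\Pi_\nu$ with $\kk^{Z_\nu}$. It sends the fiber of $\cO(m)$ to $\kk\epsilon_\nu$. So it induces a framing $\phi$ of $F$. The map $H^0(X,\cO_X(m))\to H^0(F(m))$ is onto, because $H^1(\PP^n,\cO(m))=0$. Hence $W$ and $W(F,\ell,\phi)$ have the same image modulo the $\epsilon_\nu$. Both contain all the $\epsilon_\nu$, so
$$ W=W(F,\ell,\phi). $$

Thus $X$ degenerates, through projectively equivalent copies of itself, to a fiber of the family in proposition \ref{prop:family}. By the same argument, so does $X'$. The base of that family is connected and of finite type, so the two fibers are joined by a chain of irreducible curves in it. All the fibers along the way are arrangements.
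\end{proof}

If $X$ and $X'$ are smooth and the characteristic is $0$, Kodaira's vanishing theorem shows that any $a$ making $L^a$ and $L'^a$ very ample will do.

\subsection{Changing the characteristic}\label{ssec:mixed}

Suppose that $X$ and $X'$ are defined over two different algebraically closed fields, and still have the same Hilbert polynomial. Choose $a$ and $r$ as above, form $Q$ over $\ZZ$, and choose $m$ for this larger $Q$.

The geometric fibers of $Q\to\Spec\ZZ$ are connected by Pardue's theorem. The initial submodule of any one of the modules $\bigoplus_tH^0(F(t))$ is monomial, so it defines a section of $Q\to\Spec\ZZ$. Hence $Q$ is connected.

The construction of $T$ and of the flat family in proposition \ref{prop:family} goes through unchanged over $\ZZ$, since proposition \ref{prop:hilb} holds at every geometric point. So $X$ and $X'$, re-embedded as in theorem \ref{thm:connected}, lie in the same connected component of the geometrically reduced locus in the Hilbert scheme of $\PP^N_\ZZ$.

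\end{document}
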